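# Linearization and symmetries of birational difference equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exact linearizations of difference equations are usually derived from symmetries known in advance. It is shown that birational systems need no such assumption. Every birational map of $\mathbb P^m$, $m\ge2$, is a factor of one and the same unipotent linear map of $\mathbb C^m$. The projection is meromorphic off an invariant hyperplane and reaches every admissible initial value. Families of similarities and inverse Poincaré maps follow as consequences. Two examples show that neither the hyperplane nor the invertibility of the system can be dispensed with.

## 1 Introduction

To linearize the system $x_{n+1}=f(x_n)$ exactly is to find a linear map $L$ and a projection $p$ with $f\circ p=p\circ L$. The general solution then reads $x_n=p(L^ny)$. The basic questions are which systems admit such a pair in finite dimension, and how small that dimension can be.

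One approach starts from symmetries. Maeda [1] and Quispel *et al.* [2, 3] used Lie symmetries to reduce, and sometimes to linearize, difference equations. Gralewicz [4] considered maps belonging to a continuous, possibly multivalued, family of similarities. Assuming that the family is intertwined with a linear one, he derived first order partial differential equations for $p$. The existence of the family, of its linear model and of $p$ was left to be checked case by case.

A second approach is function-theoretic. Poincaré's construction [5] gives $p$ when $f$ has a non-resonant repelling fixed point. Together with its parabolic analogue it settles the case of one variable; see [6] for a recent account. For birational systems Picard [7] constructed meromorphic solutions of $x(t+1)=f(x(t))$, but these are curves and do not fill the phase space. If $f$ is an automorphism of an Oka manifold, an equivariant map from $\mathbb C^m$ is a section of a fibre bundle over $\mathbb C^*\times\mathbb C^{m-1}$, and the Oka principle [8, 9] supplies it. A birational map in general contracts hypersurfaces and defines no such bundle.

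In this work we prove that every birational system is linearizable, in the least possible dimension. Nothing is assumed about its symmetries, fixed points, singularities or degree growth. To our knowledge this is new already in the plane. The method replaces the missing bundle by a space with a cut, and lets the cut move during a Runge-type approximation. We close with two examples that delimit the result.

## 2 Linearization and symmetries

Let $f$ be a dominant rational map of the complex projective space $\mathbb P^m$, and consider

$$x_{n+1}=f(x_n).\tag{1}$$

A *linearization* of (1) consists of an invertible linear map $L$ of a finite-dimensional complex vector space $\mathscr E$, an invariant hyperplane $\Pi$, and a meromorphic map $p:\mathscr E\setminus\Pi\dashrightarrow\mathbb P^m$ of generic rank $m$, such that

$$f\circ p=p\circ L.\tag{2}$$

The hyperplane is already present in the logistic example of [4], where $p$ is a cosine of $y_1/y_2$. Necessarily $\dim\mathscr E\ge m$.

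For birational $f$, let $I_+$ and $I_-$ be the indeterminacy sets of $f$ and $f^{-1}$. They have codimension at least two. Put $e=(1,0,\dots,0)$.

**Theorem 1.** *Let $f$ be a birational map of $\mathbb P^m$, $m\ge2$. There is a meromorphic map $\Psi:\mathbb C^m\dashrightarrow\mathbb P^m$ with*

$$\Psi(z+e)=f(\Psi(z)),\tag{3}$$

*such that every $x\notin I_+\cap I_-$ equals $\Psi(z)$ at some point $z$ with $z_2\neq0$ near which $\Psi$ is biholomorphic. Consequently*

$$Ly=(y_1+y_2,y_2,\dots,y_m),\qquad p(y)=\Psi(y_1/y_2,y_2,\dots,y_m),\qquad \Pi=\{y_2=0\}$$

*is a linearization of (1) of the minimal dimension $m$.*

The proof occupies Sections 3.1–3.5. By (3), every orbit has the form $x_n=\Psi(z+ne)$ for as long as it is defined. Birational systems whose coefficients are rational in $n$ or in $q^n$ are covered by adding one variable. Thus the theorem applies to the additive and multiplicative discrete Painlevé equations, and equally to $x_{n+1}+x_{n-1}=r(n,x_n)$ with an arbitrary rational $r$.

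The structure assumed in [4] can now be recovered. Let $G$ be the group of invertible linear maps preserving $\Pi$. For $\Lambda\in G$, let $h(\Lambda)$ be the multivalued map whose branches are $p\circ\Lambda\circ\sigma$, with $\sigma$ a local inverse of $p$. As in [4], $\cong$ denotes equality of suitable branches.

**Corollary 2.** *Every birational map $f$ of $\mathbb P^m$, $m\ge2$, belongs to a continuous family of similarities with a linear model:*

$$h(L)=f,\qquad h(\Lambda)\circ h(\Lambda')\cong h(\Lambda\Lambda'\Lambda^{-1})\circ h(\Lambda).$$

*The maps $f^t=h(L^t)$ form an inverse Poincaré map, that is, $f^0=\mathrm{id}$, $f^1=f$ and $f^t\circ f^{t'}\cong f^{t+t'}$. Through every $x\notin I_+$ it has a trajectory meromorphic in $t\in\mathbb C$.*

*Proof.* By (2), $pL\sigma=f$. At a generic point choose the local inverse $\sigma'$ with $\sigma'p\Lambda'\sigma=\Lambda'\sigma$. Then $(p\Lambda\sigma')(p\Lambda'\sigma)=p\Lambda\Lambda'\sigma$, which gives both composition rules. The trajectory is $t\mapsto\Psi(z+te)$, with $z$ as in Theorem 1. ∎

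Along any curve $L(\alpha)$ in $G$, differentiation of $p\circ L(\alpha)=h\circ p$ gives
$$Dh\cdot Dp\cdot L(\alpha)^{-1}\partial_\alpha L(\alpha)\,y=\partial_\alpha h .$$
This is the differential system of [4], and $p$ solves it globally.

The form of Theorem 1 is optimal in two respects, proved in Sections 3.6 and 3.7.

**Theorem 3.** *(a) The birational map $(u,v)\mapsto(u,\,u(u-1)v)$ has no linearization with $p$ meromorphic on all of $\mathscr E$.*

*(b) The non-invertible map $(u,v)\mapsto(-u,\,v^6+u)$ has no linearization of any dimension.*

## 3 Construction of the projection map

A map is called holomorphic on a compact set if it is holomorphic near it. Besides the theorems of Mergelyan, Oka–Weil and Cartan, we use the following results.

**(A)** [9, Theorem 5.4.4] Let $M$ be an Oka manifold, $N$ a Stein manifold and $T\subset N$ a holomorphically convex compact set. A continuous map $N\to M$ that is holomorphic on $T$ is homotopic to a holomorphic map, through maps arbitrarily close to it on $T$.

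**(B)** The complement of an algebraic subset of codimension at least two in $\mathbb C^m$ is Oka [8, 9]. A connected manifold covered by Zariski open Oka subsets is Oka [10, Theorem 1.4].

**(C)** [11, Theorem 3.1] Let $T\subset N$ be as in (A), $U$ an open neighbourhood of $T$, and $N_0\subset N$ a closed subvariety. Suppose that a section over $U\cup N_0$ of a holomorphic submersion onto $N$ is holomorphic on $U$ and on $N_0$. Then some section holomorphic near $T\cup N_0$ agrees with it on $N_0$.

**(D)** A Stein submanifold has a Stein neighbourhood [12].

**(E)** On a smoothly bounded strongly pseudoconvex open set $D\Subset\mathbb C^d$, the equation $\bar\partial u=\omega$, for bounded smooth $\bar\partial$-closed $(0,1)$-forms $\omega$, has a linear solution operator $\bar\partial^{-1}$ that is bounded in the sup norm [13].

### 3.1 A suspension with a cut

Let $\Gamma\subset\mathbb P^m\times\mathbb P^m$ be the closed graph of $f$, and put

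$$M=\{(x,x')\in\Gamma:\ x\notin I_+\ \text{ or }\ x'\notin I_-\}.$$

This is a connected manifold, the union of two Zariski open subsets isomorphic to $\mathbb P^m\setminus I_\pm$. By (B) it is Oka.

There is an injective holomorphic map $F:\mathbb C^m\to\mathbb P^m\setminus I$, where $I=I_+\cup I_-$. This is known (cf. [14] and [9, Chapter 4]), and the argument is short. Choose affine coordinates whose projectively closed axes miss $I$. For each $j$ there is then a polynomial $q_j$, independent of $x_j$, that vanishes on $I\cap\mathbb C^m$ and has $q_j(0)=1$. The composition of the $m$ automorphisms $x_j\mapsto2^{-q_j}x_j$ fixes $I\cap\mathbb C^m$ pointwise and has an attracting fixed point at $0$. Its basin misses $I$ and is biholomorphic to $\mathbb C^m$ [14].

We obtain two open embeddings of $\mathbb C^m$ in $M$,

$$\iota_+=(f^{-1}\circ F,\,F),\qquad \iota_-=(F,\,f\circ F).$$

Let $R=(0,\infty)$, $\Sigma=\mathbb C^*\setminus R$ and $H=\{\operatorname{Re}s>0\}$. Denote the points of $\Sigma\times M$ by $[s,x]$ and those of $H\times\mathbb C^m$ by $\langle s,v\rangle$. Glue these two charts by

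$$\langle s,v\rangle=[s,\iota_\pm(v)]\qquad\text{for }\pm\operatorname{Im}s>0.\tag{4}$$

The result is a complex manifold $Y$, and $s$ defines a submersion $\pi:Y\to\mathbb C^*$. It is Hausdorff, because each fibre lies in a single chart. The fibre is $M$ over $\Sigma$ and $\mathbb C^m$ over $R$.

Put $X=\mathbb C^*\times\mathbb C^{m-1}$, with points $k=(k_1,\dots,k_m)$. We shall construct a holomorphic map $g:X\to Y$ with $\pi\circ g=k_1e^{h}$. The function $h$ is not prescribed, so the *cut* $(\pi\circ g)^{-1}(R)$ is free to move.

### 3.2 Tame maps

We first dispose of the topology. Fix a continuous section $\gamma$ of $\pi$: on $H$ it is $\langle s,0\rangle$, and as $\arg s$ runs from $\pi/2$ to $3\pi/2$ it follows a path in $M$ from $\iota_+(0)$ to $\iota_-(0)$. A *fibre homotopy* of maps to $Y$ is a homotopy during which the projection by $\pi$ does not change. A continuous map $g$ to $Y$ is *tame* if it is fibre homotopic to $\gamma\circ\pi\circ g$. Tameness is preserved by precomposition.

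**Lemma 4.** *Let $T$ be a compact subset of a manifold $N$, and let $g:T\to Y$ be tame.*

*(i) Every map with the same projection that is sufficiently close to $g$ is tame.*

*(ii) Every continuous extension $s:N\to\mathbb C^*$ of $\pi\circ g$ is the projection of a tame extension of $g$.*

*(iii) If $g$ extends continuously to $T\cup T'$, with $T'$ compact and $\pi g(T')\subset R$, then this extension is tame.*

*Proof.* Embed $Y$ as a closed submanifold of $\mathbb C^*\times\mathbb R^d$, with first coordinate $\pi$. Since $\pi$ is a submersion, the normals to the fibres in $\mathbb R^d$ give a tubular neighbourhood of $Y$, with a retraction that preserves the first coordinate. Linear interpolation followed by this retraction proves (i).

For (ii), let $g_u$ be a fibre homotopy on $T$ from $g_0=\gamma\circ s$ to $g_1=g$. By Tietze's theorem and the retraction, it extends to a fibre homotopy on a neighbourhood $U$ of $T$, still starting at $\gamma\circ s$. Take the map $k\mapsto g_{\chi(k)}(k)$, where $\chi:N\to[0,1]$ equals $1$ on $T$ and is supported in $U$.

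In (iii) the fibres over $R$ are $\mathbb C^m$, so Tietze's theorem extends the homotopy to $T'\times[0,1]$ with the required ends. ∎

By (i) and (ii), a map that is continuous near $T$ and tame on $T$ is tame on a neighbourhood of $T$.

### 3.3 Gluing along the cut

A *section* over a subset of $\mathbb C^*\times X$ is a map $P$ to $Y$ with $\pi P(s,k)=s$. The next lemma says that, to pull a section back approximately, it is enough to know it along the cut. The proof uses the method of gluing sprays, due to Gromov and Forstnerič [8, 9].

**Lemma 5.** *Let $P$ be a tame holomorphic section on a holomorphically convex compact set $T\subset\mathbb C^*\times X$. Let $N$ be $X$ or $\mathbb C^*\times X$, and let $K\subset N$ be compact and holomorphically convex. Suppose that $\Phi=(s,\varphi):N\to\mathbb C^*\times X$ is holomorphic and*

$$k\in K,\quad s(k)\in R\quad\Longrightarrow\quad\Phi(k)\in T.\tag{5}$$

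*Then there are tame holomorphic maps $g_\nu:K\to Y$ with $\pi\circ g_\nu=s$ that converge to $P\circ\Phi$ uniformly on $K\cap\Phi^{-1}(T)$.*

*Proof.* Take a holomorphically convex compact neighbourhood $T'$ of $T$ on which $P$ is holomorphic and tame. By (D) and Cartan's Theorem A, finitely many holomorphic vector fields span the tangent spaces to the fibres of $Y\times X\to\mathbb C^*\times X$ near the graph of $P|_{T'}$. Composing their flows gives a holomorphic family of sections $\mathcal P(\cdot,\zeta)$ on $T'$, with $\zeta$ in a small closed ball $\mathbb B\subset\mathbb C^d$. Here $\mathcal P(\cdot,0)=P$, and $\partial_\zeta\mathcal P(\cdot,0)$ maps onto $\ker d\pi$. The map $\mathcal P$ is tame, as one sees by shrinking $\zeta$ to $0$.

Take arguments in $(-\pi,\pi]$. By (5) and compactness, there are a Stein neighbourhood $D_1$ of $K$ and a number $0<\delta<\pi/6$ with the following property. On the Stein open set $A_1=D_1\cap\{|\arg s|<3\delta\}$, the map $\Phi$ takes values in $T'$ and $P\circ\Phi$ takes values in the chart $H\times\mathbb C^m$. Choose a smoothly bounded strongly pseudoconvex $D$ with $K\subset D\Subset D_1$, and set

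$$A=D\cap\{|\arg s|<2\delta\},\qquad B=D\cap\{|\arg s|>\delta\},\qquad C=A\cap B .$$

After shrinking $\mathbb B$ we can write $\mathcal P(\Phi(k),\zeta)=\langle s(k),\alpha(k,\zeta)\rangle$ near $\overline A\times\mathbb B$. All these objects are now fixed.

*Approximation away from the cut.* The set $T''=T'\cap\{|\arg s|\ge\delta\}$ is holomorphically convex in $\Sigma\times X$. By Lemma 4(ii), extend $\mathcal P$ from a neighbourhood of $T'\times\mathbb B$ to a tame continuous family $\mathcal P^c$ on $\mathbb C^*\times X\times\mathbb C^d$. Over $\Sigma$ it has the form $[s,x^c]$. By (A) there are holomorphic maps $x_\nu:\Sigma\times X\times\mathbb C^d\to M$, joined to $x^c$ by homotopies that stay within $1/\nu$ of $x^c$ on $T''\times\mathbb B$.

For $k\in B$ put $\beta_\nu(k,\zeta)=x_\nu(\Phi(k),\zeta)$. Since $\Phi(\overline C)\subset T''$, for large $\nu$ we have

$$\beta_\nu=\iota_\pm(\alpha+\varepsilon_\nu)\quad\text{on }C\times\mathbb B,\qquad \sup|\varepsilon_\nu|\to0,$$

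where the sign is that of $\operatorname{Im}s$.

The surjection $\partial_\zeta\alpha(k,0)$ has a holomorphic right inverse $\lambda(k)$ on the Stein set $A_1$. Apply the inverse function theorem to $u\mapsto\alpha(k,\zeta+\lambda(k)u)$, uniformly for $k\in\overline C$. This gives a smaller ball $\mathbb B'$, independent of $\nu$, and holomorphic maps $c_\nu:C\times\mathbb B'\to\mathbb C^d$ with

$$\alpha(k,\zeta+c_\nu(k,\zeta))=\alpha(k,\zeta)+\varepsilon_\nu(k,\zeta),\qquad\sup|c_\nu|\to0.\tag{6}$$

*Correction.* Let $\chi$ be a smooth function of $|\arg s|$ with values in $[0,1]$, equal to $0$ below $4\delta/3$ and to $1$ above $5\delta/3$. For a bounded holomorphic map $\xi:C\to\mathbb C^d$ set

$$\mathcal A\xi=\chi\xi-\bar\partial^{-1}(\xi\,\bar\partial\chi),\qquad \mathcal B\xi=(\chi-1)\xi-\bar\partial^{-1}(\xi\,\bar\partial\chi),$$

the products being extended by zero. By (E), these are bounded linear operators into the bounded holomorphic maps on $A$ and on $B$ respectively, and $\mathcal A\xi-\mathcal B\xi=\xi$ on $C$.

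By Cauchy's estimates in $\zeta$, for large $\nu$ the map $\xi\mapsto c_\nu(\cdot,\mathcal B\xi)$ is a contraction of a fixed small ball. Its fixed point $\xi_\nu$ tends to $0$. Put $a_\nu=\mathcal A\xi_\nu$ and $b_\nu=\mathcal B\xi_\nu$, so that $a_\nu=b_\nu+c_\nu(\cdot,b_\nu)$ on $C$. By (4) and (6), the formulas

$$g_\nu=\langle s,\alpha(\cdot,a_\nu)\rangle\ \text{ on }A,\qquad g_\nu=[s,\beta_\nu(\cdot,b_\nu)]\ \text{ on }B$$

define one holomorphic map $D\to Y$. It converges to $P\circ\Phi$ uniformly on $A$ and on $B\cap\Phi^{-1}(T)$.

*Tameness.* The map $g^c=\mathcal P^c(\Phi(\cdot),0)$ is tame. On $B$, join $g_\nu$ to $g^c$ by shrinking $b_\nu$ to $0$ and then deforming $x_\nu$ to $x^c$. On $C$ this fibre homotopy stays within $o(1)$ of $g^c$. Run it at each point $k$ up to time $\chi(k)$. This deforms $g_\nu$ into a map equal to $g^c$ off $A$ and within $o(1)$ of $g^c$ on $A$. By Lemma 4(i), $g_\nu$ is tame on $K$ for large $\nu$. ∎

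### 3.4 Enlarging the domain

An *annulus* will mean a set $\{1/r\le|w|\le r\}$ with $r>1$. A *box* in $X$ is the product of an annulus and $m-1$ closed discs centred at $0$. A map $g$ from a box to $Y$ is *admissible* if it is holomorphic and tame, and $\pi\circ g=k_1e^h$ with $h$ holomorphic.

The cut of an admissible map may be very complicated. It can be straightened by making $s$ an independent variable.

**Lemma 6.** *Let $g$ be admissible on a box $K$, let $s=\pi\circ g$, and let $S$ be an annulus with $s(K)\subset\operatorname{int}S$. There are tame holomorphic sections $P$ on $S\times K$ for which $P(s(k),k)$ is arbitrarily close to $g(k)$ on $K$.*

*Proof.* Let $O$ be a Stein neighbourhood of $K$, relatively compact in the domain of $g$. On the closed hypersurface $N_0=\{(s(k),k):k\in O\}$ of $\mathbb C^*\times O$, the map $g$ defines a section.

Put $J_0=S\cap R$. For a thin convex neighbourhood $U\subset H$ of $J_0$, this section takes values in the chart $H\times\mathbb C^m$ on $N_0\cap(U\times O)$. By Cartan's Theorem B it extends from there to $U\times O$. By (C), we obtain a holomorphic section $P_0$ on

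$$T=(J_0\times K)\cup\{(s(k),k):k\in K\}$$

with $P_0(s(k),k)=g(k)$. It is tame by Lemma 4(iii).

The set $T$ is holomorphically convex. Indeed, its hull lies over $K$, so consider $(s_0,k_0)\notin T$ with $k_0\in K$. Take a polynomial $q$ with $q(s_0)=1$ and $|q|<1/2$ on $J_0$. For large $l$, the function $(t,k)\mapsto(t-s(k))q(t)^l$ separates $(s_0,k_0)$ from $T$. It still does so when $s$ is replaced by a close approximation holomorphic on $X$.

Now apply Lemma 5 to the compact set $S\times K$, with $\Phi=\mathrm{id}$. ∎

Let $\Omega\subset M$ be a closed ball in a coordinate chart. We say that $g$ *covers* $\Omega$ if $g=[s,x]$ on some open subset of its domain on which $k_2\neq0$, and $x$ maps this subset biholomorphically onto a neighbourhood of $\Omega$. This property survives sufficiently small holomorphic perturbations.

**Proposition 7.** *Let the box $K'$ be obtained from the box $K$ by enlarging one factor. Every admissible map on $K$ is a uniform limit on $K$ of admissible maps on $K'$. If the enlarged factor is the annulus, these maps can be chosen to cover any given $\Omega$.*

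*Proof.* Write $K=V\times Q$ and $K'=V'\times Q$, with points $(w,q)$. Here $V\subset\operatorname{int}V'$ are discs in $Z=\mathbb C$ or annuli in $Z=\mathbb C^*$.

We shall twice use the following *folding*. Let $J\subset[0,\infty)\cap Z$ be a compact interval meeting $V$. The retraction $V\cup J\to V$ that collapses the protruding segments is a uniform limit of holomorphic maps $Z\to Z$. For a disc this is Mergelyan's theorem. For an annulus, write the retraction as $we^{\ell(w)}$ with $\ell=0$ on $V$, and approximate $\ell$ by Laurent polynomials.

*Step 1: straightening the old cut.* The given map $g$ is admissible on a slightly larger box $K_1=V_1\times Q$, with $V\subset\operatorname{int}V_1$. Write $s=\pi\circ g=k_1e^h$. Lemma 6 gives a tame holomorphic section $P$ on $S\times K_1$, where $S=\{1/\rho\le|s|\le\rho\}$ contains $s(K_1)$ in its interior, such that $P(s(k),k)$ is close to $g(k)$. We fix $P$ and $S$.

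*Step 2: confining the new cut.* By folding, choose a holomorphic map $\omega:Z\to Z$ that is close to the identity on $V$ and sends $V\cup(V'\cap[0,\infty))$ into $\operatorname{int}V_1$. For small $\delta>0$, the compact set

$$W=\{w\in V':\ \operatorname{dist}(w,V)\ge\delta,\ |\arg w|\ge\delta\}$$

has interior points and satisfies $\omega(V'\setminus W)\Subset\operatorname{int}V_1$. The complement of the disjoint union $V\cup W$ has no relatively compact component in $Z$. Hence $(V\cup W)\times Q$ is holomorphically convex.

By the Oka–Weil theorem we can choose $s'=k_1e^{h'}$, with $h'$ holomorphic on $X$, close to $h$ on $K$, and close on $W\times Q$ to any prescribed holomorphic function. Once $s'$ is chosen, $J\subset R$ will denote a compact interval containing $J_0=S\cap R$ and $s'(K')\cap R$. There are two cases.

* *$V$ is the annulus*, so $w=k_1$. As $W\subset\Sigma$, we may take $h'$ close to a branch of $\log(-3\rho/w)$ on $W\times Q$. Then $s'(W\times Q)$ lies in the disc $\Delta=\{|s+3\rho|\le\rho\}$, which misses $S\cup R$. Put $\varphi(w,q)=(\omega(w),q)$.

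* *$V$ is a disc.* Take $h'$ close to a large constant on $W\times Q$, so that $|s'|\ge2\rho$ there. By Mergelyan's theorem, choose a Laurent polynomial $\eta$ close on $S\cup J$ to a continuous $[0,1]$-valued function that equals $1$ on $S$ and $0$ on $J\cap[2\rho,\infty)$. Put $\varphi(w,q)=\big(\eta(s'(w,q))\,\omega(w),\,q\big)$.

In both cases we obtain

$$k\in K',\quad s'(k)\in R\quad\Longrightarrow\quad\Phi(k):=(s'(k),\varphi(k))\in J\times K_1.\tag{7}$$

In the first case, the new cut misses $W\times Q$. In the second case, take a point of the new cut. If $w\notin W$, then $\omega(w)$ lies in a fixed compact subset of $\operatorname{int}V_1$, and $|\eta(s')|$ exceeds $1$ by as little as we please. If $w\in W$, then $\omega(w)$ is bounded and $\eta(s')$ is as small as we please. This proves (7).

Moreover, $\Phi(k)$ is as close as desired to $(s(k),k)$ on $K$, and it leaves $q$ unchanged. So we may assume $\Phi(K)\subset S\times K_1$.

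*Step 3: prolonging the section along $J$.* In this step $s$ is the coordinate on $\mathbb C^*$. For some $\epsilon>0$ we have $P=\langle s,v(s,k)\rangle$ when $\operatorname{dist}(s,J_0)<3\epsilon$ and $k$ is near $K_1$. Off $R$ we have $P=[s,x(s,k)]$. Put

$$S_1=J\cup\{s\in S:\operatorname{dist}(s,J_0)\le2\epsilon\},\qquad S_2=\{s\in S:\operatorname{dist}(s,J_0)\ge\epsilon\}.$$

By folding, take a holomorphic map $\theta:\mathbb C^*\to\mathbb C^*$ close to the retraction $S\cup J\to S$. Define

$$P'=\langle s,v(\theta(s),k)\rangle\ \text{ near }S_1\times K_1,\qquad P'=[s,x(\theta(s),k)]\ \text{ near }S_2\times K_1 .$$

The compact set $S_1\cap S_2$ misses the real axis. Near it, $\operatorname{Im}s$ and $\operatorname{Im}\theta(s)$ therefore have the same sign, and the two formulas agree by (4). Thus $P'$ is a holomorphic section on the holomorphically convex set $T=(S\cup J)\times K_1$. It is arbitrarily close to $P$ on $S\times K_1$, and it is tame by Lemma 4(i) and (iii).

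*Step 4: gluing.* By (7), Lemma 5 applies to $P'$, $T$, $K'$ and $\Phi$. It gives admissible maps on $K'$ that converge on $K$ to $P'\circ\Phi$. The choices in Steps 1–3, made in that order, bring $P'\circ\Phi$ as close to $g$ as desired.

*Covering.* Suppose that $V$ is the annulus. Since $\omega$ is not constant, $\varphi$ maps some open set $U\subset(W\times Q)\cap\{k_2\ne0\}$ biholomorphically onto a ball $B_0\Subset X$. Choose $\psi$, holomorphic and injective near $\overline{B_0}$, with values in $M$ and $\psi(B_0)\supset\Omega$.

Before Step 4, add $\Delta\times\overline{B_0}$ to $T$, and put $P'(s,k)=[s,\psi(k)]$ near this set. The section remains tame, because the added set is contractible and $M$ is connected. The enlarged $T$ is holomorphically convex, because its two holomorphically convex parts lie over the disjoint sets $S\cup J$ and $\Delta$, whose union is holomorphically convex in $\mathbb C^*$. On $U$, the $M$-components of the maps given by Lemma 5 converge to $\psi\circ\varphi$. So these maps eventually cover $\Omega$. ∎

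### 3.5 Proof of Theorem 1

Let $K^{0}$ be a box with first factor $S$. Apply Lemma 5 with $T=(S\cap R)\times K^{0}$, $P=\langle s,0\rangle$ and $\Phi(k)=(k_1,k)$. This gives an admissible map on $K^{0}$.

Exhaust $X$ by boxes $K^{0}\subset K^{1}\subset\cdots$, enlarging the factors one at a time in cyclic order. Cover $M$ by closed coordinate balls $\Omega_1,\Omega_2,\dots$. Apply Proposition 7 repeatedly, covering $\Omega_i$ at the $i$-th enlargement of the annulus. Measure the errors in a complete metric on $Y$. Choose them summable, and decreasing so fast that each covering, once obtained, persists in the limit.

The limit is a holomorphic map $g:X\to Y$ that covers every $\Omega_i$. Winding numbers pass to the limit, so $\pi\circ g=k_1e^h$ with $h$ holomorphic on $X$.

For $z\in\mathbb C^m$ put

$$\hat z=(e^{2\pi iz_1},z_2,\dots,z_m),\qquad\tau(z)=z_1+\frac{h(\hat z)}{2\pi i}.$$

Then $g(\hat z)$ lies over $s=e^{2\pi i\tau(z)}$, and $\tau(z+e)=\tau(z)+1$. Where $\operatorname{Re}\tau\notin\mathbb Z$ we have $g(\hat z)=[s,x(z)]$, with $x(z+e)=x(z)$. Near a point where $\operatorname{Re}\tau=j\in\mathbb Z$ we have $g(\hat z)=\langle s,v(z)\rangle$. There, by (4), $x=\iota_+\circ v$ on the side $\operatorname{Re}\tau>j$, and $x=\iota_-\circ v$ on the side $\operatorname{Re}\tau<j$.

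The critical sets of $x$ and of the local maps $v$ thus fit together into one analytic subset of $\mathbb C^m$. It is a proper subset, since $g$ covers $\Omega_1$. All these maps therefore have generic rank $m$ on every open set, and their compositions with rational maps are meromorphic. Define

$$\Psi=f^{\,j}\circ\mathrm{pr}_1\circ x\qquad\text{on }\{j<\operatorname{Re}\tau<j+1\},\quad j\in\mathbb Z .$$

Near a point where $\operatorname{Re}\tau=j$, the formulas on the two sides are

$$f^{\,j}\circ f^{-1}\circ F\circ v\qquad\text{and}\qquad f^{\,j-1}\circ F\circ v .$$

They are restrictions of the same meromorphic map, so $\Psi$ is meromorphic on $\mathbb C^m$. Equation (3) follows from the periodicity of $x$ and of $\tau-z_1$.

Finally, $\Psi=\mathrm{pr}_1\circ x$ for $j=0$, and $\Psi=\mathrm{pr}_2\circ x$ for $j=1$. By periodicity and the covering property, in each of these two regions $x$ attains every point of $M$, locally biholomorphically and with $z_2\neq0$. The projection $\mathrm{pr}_1$ is biholomorphic over $\mathbb P^m\setminus I_+$, and $\mathrm{pr}_2$ is biholomorphic over $\mathbb P^m\setminus I_-$. This proves the assertion on the values of $\Psi$. The substitution $z=(y_1/y_2,y_2,\dots,y_m)$ turns (3) into (2). ∎

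### 3.6 Example: a map that needs the hyperplane

We prove Theorem 3(a). Suppose that $p=(u,v)$ is meromorphic on $\mathscr E$ and of generic rank two. Put $a=u(u-1)$. Then $a\circ L=a$ and $v\circ L^j=a^jv$.

The ring of holomorphic germs at $0$ is factorial, and $L$ acts on it by an automorphism. So the total number of prime factors in the numerator and denominator of $v\circ L^j$ does not depend on $j$. Hence $a$ is a unit at $0$. Put $c=a(0)$ and expand formally

$$v(\varepsilon y)=\varepsilon^dv_0(y)\exp\sum_{i\ge1}\varepsilon^i\ell_i(y),\qquad a(\varepsilon y)=c\exp\sum_{i\ge1}\varepsilon^i\mu_i(y),$$

where $v_0$ and the $\ell_i$ are rational and the $\mu_i$ are polynomials. Comparing coefficients gives

$$v_0\circ L=cv_0,\qquad\mu_i\circ L=\mu_i,\qquad\ell_i\circ L=\ell_i+\mu_i .$$

Let $\mathcal N$ be the linear vector field given by the logarithm of the unipotent part of $L$. On polynomials it acts as the logarithm of the unipotent part of $q\mapsto q\circ L$, so it annihilates eigenvectors. The coprime numerator and denominator of $v_0$ are eigenvectors, whence $\mathcal Nv_0=0$.

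Write $\ell_i=q/r$ in lowest terms. Then $r\circ L=\kappa r$ and $q\circ L=\kappa(q+\mu_ir)$ for some constant $\kappa$. Therefore $\mathcal Nr=0$ and $\mathcal Nq=\mu_ir$, that is, $\mathcal N\ell_i=\mu_i$.

It follows that the global meromorphic function $b=\mathcal Nv/v$ equals $\log(a/c)$ near $0$. The identity $a=ce^b$ continues analytically off the poles of $b$. Since $a$ is meromorphic, $b$ has no poles. Thus $u(u-1)$ is entire and has no zeros, so $u$ is an entire function omitting $0$ and $1$. By Picard's theorem $u$ is constant, a contradiction. ∎

### 3.7 Example: a polynomial map with no linearization

We prove Theorem 3(b). The argument applies Nevanlinna's second main theorem along an orbit, in the spirit of Looper's use of the $abc$ inequality for $z^d+c$ [15].

Suppose that $p=(u,v)$ is a linearization, and put $v_j=v\circ L^j$. The space $\mathscr E\setminus\Pi$ is covered by a complex vector space. Restricting to a suitable line in that cover, we get meromorphic functions on $\mathbb C$, with $u$ nonconstant and

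$$v_j^6=v_{j+1}-(-1)^ju,\qquad j\in\mathbb Z.$$

Put $b=2\max(1,|u|)^{1/6}$ and $r_j=\max(1,|v_j|/b)$. The recurrence gives $r_j^6\le r_{j+1}$. So, off the poles of $u$ and $v_0$, we have $r_j\to1$ locally uniformly as $j\to-\infty$. By Montel's theorem, a subsequence of the quadruples $(v_{-2\nu},\dots,v_{-2\nu+3})$ converges there to functions $w_0,\dots,w_3$ with

$$|w_j|\le b\quad(0\le j\le3),\qquad w_j^6=w_{j+1}-(-1)^ju\quad(0\le j\le2).\tag{8}$$

The bound shows that they extend meromorphically to $\mathbb C$. Where $|u|$ is large, $|w_j|^6\ge|u|/2$ for $j\le2$. For $j=0,1$ the ratio $q_j=w_{j+1}/w_j$ therefore satisfies

$$q_j^6+1=\frac{w_{j+1}+w_{j+2}}{w_j^6}=O(|u|^{-5/6})\qquad\text{where }|u|\text{ is large}.\tag{9}$$

Suppose that $q=q_j$ is not constant. We use the standard notation of [16]. Write $u=u_1/u_2$ with $u_1,u_2$ entire and without common zeros. By (8), $u_2w_j^6$ and $u_2w_{j+1}^6$ are entire and bounded by $64\max(|u_1|,|u_2|)$. Hence

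$$6\,T(r,q)\le T(r,u)+O(1).$$

By (9),
$$\sum_{\zeta^6=-1}m\Big(r,\frac1{q-\zeta}\Big)\ge\frac56\,m(r,u)-O(1).$$
By (8), each pole of $u$ has order $6l$ for some integer $l\ge1$. By (9), $q$ has ramification at least $5l-1\ge4l$ there. So the ramification term satisfies $N_1(r,q)\ge\frac23N(r,u)$ for $r\ge1$. The second main theorem now gives, along a sequence $r\to\infty$,

$$\tfrac23T(r,u)-O(1)\le\sum_{\zeta^6=-1}m\Big(r,\frac1{q-\zeta}\Big)+N_1(r,q)\le(2+o(1))\,T(r,q)\le\big(\tfrac13+o(1)\big)T(r,u),$$

which is impossible.

Thus $q_0$ and $q_1$ are constant. Since $u$ is unbounded, (9) gives $q_0^6=q_1^6=-1$. But $q_0^6=-1$ means, again by (9), that $w_1+w_2=0$. Then $q_1=-1$ and $q_1^6=1$, a contradiction. ∎

## 4 Conclusions

For birational difference equations, the existence of an exact linearization is not a mark of integrability. All such systems of a given dimension $m\ge2$ are factors of the same linear map. Their minimal embedding dimension, suggested in [4] as a measure of complexity, always equals $m$. The multivalued similarities and inverse Poincaré maps considered there are always present.

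The construction is an existence proof over the complex numbers. It gives neither a formula for $p$ nor a bound on its growth, so symmetry methods remain the way to obtain explicit projections. For non-invertible rational maps there are real obstructions already in dimension two, and we leave open the description of those that are linearizable.
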